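\documentclass{amsart}
\usepackage{amssymb}

\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\Tm{T_{\max}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[Well--posedness and blow--up with arbitrary boundary dissipation]
{Well--posedness up to the Sobolev exponent and blow--up for
reaction--diffusion equations with arbitrarily strong dynamical
boundary dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Heat equation, dynamical boundary conditions, blow--up, potential well, critical exponent.}

\begin{abstract}
We study the problem
$$\begin{cases}
u_t-\Delta u=|u|^{p-2}u &\text{in }(0,\infty)\times\Omega,\\
u=0 &\text{on }(0,\infty)\times\Gamma_0,\\
\partial_\nu u=-|u_t|^{m-2}u_t &\text{on }(0,\infty)\times\Gamma_1,\\
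u(0)=u_0 &\text{in }\Omega,
\end{cases}$$
in a bounded $C^1$ domain of $\R^n$ with $\partial\Omega=\Gamma_0\cup\Gamma_1$. For every $m>1$ and every finite $p\in(2,2^*]$ we prove that it is locally Hadamard well--posed in the energy space, that solutions starting in the stable set are global, and that solutions starting in the unstable set blow up in finite time. Fiscella and Vitillaro obtained these results for $p\le1+2^*/2$ and, in the case of blow--up, for $m$ below a threshold which never exceeds $4$. The bound on $m$ is removed by means of an elliptic inequality which requires no boundary condition. The bound on $p$ is relaxed by means of an energy estimate for the running maximum of a solution. More general dissipation laws, and bounded data for all $p>2$, are also treated.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the problem
\begin{equation}\label{P}
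\begin{cases}
u_t-\Delta u=|u|^{p-2}u &\text{in }(0,\infty)\times\Omega,\\
u=0 &\text{on }(0,\infty)\times\Gamma_0,\\
\partial_\nu u=-Q(x,u_t) &\text{on }(0,\infty)\times\Gamma_1,\\
u(0)=u_0 &\text{in }\Omega.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^n$, $n\ge1$, is a bounded connected open set of class $C^1$, with outer normal $\nu$ and surface measure $\sigma$. The sets $\Gamma_0,\Gamma_1$ form a measurable partition of $\partial\Omega$. The term $Q$ is increasing in its last variable and dissipates energy. The basic question is whether a strong enough dissipation on the boundary can prevent the explosion driven by the source in the interior.

For $Q\equiv0$ the theory is classical. Blow--up follows from the concavity method of Levine \cite{Levine} and the potential well theory of Payne and Sattinger \cite{PS}; see \cite{QS} for an extensive account.

For linear $Q$, well--posedness in a general parabolic framework was studied by Escher \cite{Escher}, and the concavity method is still available. Using it, Sun, Wang and Yin \cite{SWY} obtained life span estimates and blow--up at arbitrarily high energy when $Q=u_t$.

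For nonlinear $Q$ the problem is doubly nonlinear in the sense of \cite{Colli}. The work closest to ours is that of Fiscella and Vitillaro \cite{FV}, whose model case is
\begin{equation}\label{Pmod}
\begin{cases}
u_t-\Delta u=|u|^{p-2}u &\text{in }(0,\infty)\times\Omega,\\
u=0 &\text{on }(0,\infty)\times\Gamma_0,\\
\partial_\nu u=-|u_t|^{m-2}u_t &\text{on }(0,\infty)\times\Gamma_1,\\
u(0)=u_0 &\text{in }\Omega,
\end{cases}
\end{equation}
with $m>1$. Let $2^*=2n/(n-2)$ if $n\ge3$ and $2^*=\infty$ if $n\le2$. They proved local Hadamard well--posedness for $2\le p\le1+2^*/2$. They also proved blow--up in the unstable set when, in addition, $p>2$, $\sigma(\Gamma_0)>0$ and
\begin{equation}\label{m0}
m<m_0(p):=\frac{2(n+1)p-4(n-1)}{n(p-2)+4}.
\end{equation}
We know of no later improvement of either range for \eqref{Pmod}. Condition \eqref{m0} originates in Vitillaro's work \cite{V} on the wave equation with the same boundary condition. For that equation it was relaxed to $m<1+p/2$ by Bociu and Lasiecka \cite{BL} at negative energy, and by Fiscella and Vitillaro \cite{FVwave} in the whole unstable set. For $m\ge1+p/2$ there is a result of Feng, Li and Zhi \cite{FLZ}, which concerns the wave equation on a long interval.

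We show that for \eqref{Pmod} no restriction on $m$ is needed, and that the whole theory holds when
\begin{equation}\label{range}
m>1,\qquad 2<p\le2^*,\qquad p<\infty .
\end{equation}
We write $\|\cdot\|_q$ and $\|\cdot\|_{q,\Gamma_1}$ for the norms of $L^q(\Omega)$ and $L^q(\Gamma_1)$. The energy space is $V=\{v\in H^1(\Omega):v_{|\Gamma_0}=0\}$, with $\|v\|_V^2=\|v\|_2^2+\|\nabla v\|_2^2$. For $v\in H^1(\Omega)\cap L^p(\Omega)$ we put
$$J(v)=\frac12\|\nabla v\|_2^2-\frac1p\|v\|_p^p,\qquad K(v)=\|\nabla v\|_2^2-\|v\|_p^p .$$
The \emph{running maximum} of a function $u=u(t,x)$ is
$$u^\sharp(t,x)=\sup_{0\le s\le t}|u(s,x)|.$$
Weak solutions are defined in Section~\ref{sec2}. For $p<2^*$ the definition is that of \cite{FV}.

\begin{thm}[\bf Local existence and uniqueness]\label{Thloc}
Assume \eqref{range}. Every point of $V$ has a neighbourhood $\mathcal N$ for which there are $T^*,C>0$ with the following properties. For $u_0\in\mathcal N$, problem \eqref{Pmod} has a unique weak solution $u$ in $[0,T^*]$. It belongs to $C([0,T^*];V)$ and satisfies
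\begin{equation}\label{EI}
J(u(t))+\int_s^t\left(\|u_t\|_2^2+\|u_t\|_{m,\Gamma_1}^m\right)=J(u(s)),\qquad0\le s\le t\le T^*.
\end{equation}
The solutions $u,v$ with data $u_0,v_0\in\mathcal N$ satisfy
\begin{equation}\label{Lip}
\|(u-v)^\sharp(T^*)\|_V\le C\|u_0-v_0\|_V.
\end{equation}
If $p<2^*$, one can take for $\mathcal N$ any bounded subset of $V$.
\end{thm}

\begin{thm}[\bf Continuation and Hadamard well--posedness]\label{Thalt}
Assume \eqref{range} and let $u_0\in V$. Then \eqref{Pmod} has a unique maximal weak solution $u\in C([0,\Tm);V)$. If $\Tm<\infty$, then
\begin{equation}\label{bu}
\lim_{t\to\Tm^-}\|u^\sharp(t)\|_p=\infty,\qquad\text{and}\qquad
\lim_{t\to\Tm^-}\|u(t)\|_p=\infty\quad\text{when }p<2^*.
\end{equation}
If $T<\Tm$ and $u_{0j}\to u_0$ in $V$, then the corresponding solutions exist in $[0,T]$ for large $j$ and converge to $u$ in $C([0,T];V)$.
\end{thm}

To describe the global behaviour, let
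$$d=\inf_{v\in V\setminus\{0\}}\ \sup_{s>0}J(sv).$$
This number is positive if $\sigma(\Gamma_0)>0$ and zero otherwise. The stable and unstable sets are
$$W_s=\{v\in V:J(v)<d,\ K(v)\ge0\},\qquad W_u=\{v\in V:J(v)<d,\ K(v)<0\}.$$
They are the sets used in \cite{FV}, except that we exclude the origin from $W_u$. When $d=0$ we have $W_s=\emptyset$ and $W_u=\{J<0\}$.

\begin{thm}[\bf Global existence]\label{Thglo}
Assume \eqref{range}. If $u_0\in W_s$, then $\Tm=\infty$ and $u(t)\in W_s$ for all $t\ge0$.
\end{thm}

Our main result is the following.

\begin{thm}[\bf Blow--up]\label{Thblow}
Assume \eqref{range}. If $u_0\in W_u$, then $u(t)\in W_u$ for all $t<\Tm$, we have $\Tm<\infty$, and \eqref{bu} holds. Moreover there are $E_0,C_0>0$, depending only on $p$ and $\Omega$, such that
\begin{equation}\label{life}
\Tm\le C_0|J(u_0)|^{-(p-2)/p}\qquad\text{whenever }J(u_0)\le-E_0 .
\end{equation}
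\end{thm}

\begin{rem}
Thus, below the level $d$, the sign of $K(u_0)$ decides between global existence and blow--up, whatever the value of $m$. The range \eqref{range} is the full superlinear range in which $J$ is defined on $V$. For $p>2^*$ there are smooth data, arbitrarily small in $V$, with arbitrarily short life span. The exponent in \eqref{life} is also optimal. Both facts are proved in Remark~\ref{optimal}.
\end{rem}

The proof of Theorem~\ref{Thblow} rests on an elliptic inequality in which no boundary condition is imposed.

\begin{thm}[\bf An inequality without boundary conditions]\label{Thkey}
Let $2<p<\infty$. There are $R,C_*>0$, depending only on $p$ and $\Omega$, with the following property. Let $u\in H^1(\Omega)\cap L^p(\Omega)$ be such that $\Delta u+|u|^{p-2}u\in L^2(\Omega)$. If $p>2^*$, assume also that $u\in H^2_{\rm loc}(\Omega)$. If $J(u)\le0$ and $\|u\|_p\ge R$, then
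\begin{equation}\label{key}
\|u\|_p^{p-1}\le C_*\big\|\Delta u+|u|^{p-2}u\big\|_2 .
\end{equation}
\end{thm}

Constant functions show that the exponent $p-1$ cannot be increased.

We now compare our methods with earlier ones. As in \cite{LPS,FV}, blow--up comes from a superlinear differential inequality for $-J(u(t))$. In \cite{FV} that inequality is obtained by multiplying the equation by $u$, and \eqref{m0} arises in estimating the resulting boundary integral. We prove \eqref{key} with multipliers that vanish on $\partial\Omega$, so no such integral appears. One multiplier is of Rellich--Pohozaev type \cite{Poh}. Another is a truncation of $u$ at a level which diverges at the boundary. One step of the proof is a relative of the trace estimate in \cite[Lemma~2]{FVwave}. A separate argument, based on the monotonicity of $Q$, shows that a global solution in $W_u$ would reach the energies at which \eqref{key} applies.

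For $p>1+2^*/2$ the source no longer maps $V$ into $L^2(\Omega)$, and the contraction argument of \cite{FV} is not available. Instead we test the equation, in a time--discrete form, with the time derivative of the running maximum. The boundary term then has a good sign and the source term is bounded by an exact derivative. The monotone discrete scheme is reminiscent of those for unidirectional diffusion \cite{AK}. We also use the splitting of critical potentials due to Brezis and Kato \cite{BK}, a variant of the chain rule for convex functionals \cite{Brezis}, and the monotonicity method \cite{Lions}.

Section~\ref{sec2} collects the tools and contains the proof of Theorem~\ref{Thkey}. Well--posedness is proved in Section~\ref{sec3}, and global existence and blow--up in Section~\ref{sec4}. Section~\ref{sec5} treats general $Q$, and bounded data for arbitrary $p>2$.

\section{Notation and preliminaries}\label{sec2}

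Unless otherwise stated, \eqref{range} is in force. We denote by $(\cdot,\cdot)$ the $L^2(\Omega)$ scalar product, by $q'$ the conjugate exponent of $q$, and by $s_+$ the positive part of $s$. We put
$$X=\{v\in V:v_{|\Gamma_1}\in L^m(\Gamma_1)\},\qquad f(s)=|s|^{p-2}s,\qquad Q(s)=|s|^{m-2}s.$$
In view of Section~\ref{sec5}, we use only that $Q$ is continuous and increasing, that $Q(0)=0$, and that
\begin{equation}\label{Q}
Q(s)s\ge c_1|s|^m,\qquad|Q(s)|\le c_2(1+|s|^{m-1})
\end{equation}
for some $c_1,c_2>0$. For $0<k\le\infty$ let $f_k(s)=f(\max\{-k,\min\{s,k\}\})$ and
$$J_k(v)=\frac12\|\nabla v\|_2^2-\int_\Omega\int_0^{v}f_k(s)\,ds,\qquad
\langle J_k'(v),\phi\rangle=(\nabla v,\nabla\phi)-\int_\Omega f_k(v)\phi .$$
Thus $f_\infty=f$ and $J_\infty=J$. We use freely that $H^1(\Omega)$ is a lattice, that the lattice operations are continuous and commute with the trace, and that the gradients of two Sobolev functions agree a.e.\ where the functions agree.

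\subsection{Weak solutions}
Let $Y_T$ be the space of $u\in L^\infty(0,T;V)$ such that $u_t\in L^2((0,T)\times\Omega)$ and the trace of $u$ has a distributional time derivative in $L^m((0,T)\times\Gamma_1)$, again denoted by $u_t$. Each $u\in Y_T$ is continuous with values in $L^2(\Omega)$ and weakly continuous with values in $V$. We choose its representative so that $u(\cdot,x)$ is absolutely continuous for a.e.\ $x$; this gives a meaning to $u^\sharp$. The formula $u(t)-u(s)=\int_s^tu_t$ also holds on $\Gamma_1$, so $u(t)-u(s)\in X$.

We shall consider the identity
\begin{equation}\label{weak}
(u_t,\phi)+(\nabla u,\nabla\phi)+\int_{\Gamma_1}\zeta\phi=\int_\Omega g\phi
\qquad\text{for a.e.\ $t$ and all }\phi\in X .
\end{equation}

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{Pmod} in $[0,T]$ is a function $u\in Y_T\cap C([0,T];L^p(\Omega))$ with $u(0)=u_0$ which satisfies \eqref{weak} with $\zeta=Q(u_t)$ and $g=f(u)$. A weak solution in $[0,T)$ is one in $[0,T']$ for all $T'<T$. Replacing $f$ by $f_k$ we obtain the weak solutions of the truncated problem $(P_k)$.
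\end{definition}

Continuity in $L^p(\Omega)$ is automatic when $p<2^*$. We set
$$D(t)=\|u_t(t)\|_2^2+\int_{\Gamma_1}Q(u_t(t))u_t(t).$$

We need the following result, \cite[Theorem~5]{FV}. \emph{Given $u_0\in V$ and $g\in L^2((0,T)\times\Omega)$, there is a unique $u\in Y_T$ with $u(0)=u_0$ which satisfies \eqref{weak} with $\zeta=Q(u_t)$. It belongs to $C([0,T];V)$, and $\frac12\|\nabla u\|_2^2\big|_s^t+\int_s^tD=\int_s^t(g,u_t)$. Two such solutions with the same initial datum satisfy}
$$\|u^1-u^2\|_{C([0,T];V)}^2\le2(1+T)\|g_1-g_2\|^2_{L^2((0,T)\times\Omega)}.$$
For $k<\infty$ the function $f_k$ is Lipschitz. The contraction principle, applied on intervals of fixed length, then shows that $(P_k)$ has a unique global solution, which is continuous with values in $V$.

\subsection{Semiconvexity and the energy identity}
Let $S$ be such that $\|\phi\|_p\le S\|\phi\|_{H^1}$ for all $\phi\in H^1(\Omega)$, and define $\eta>0$ by $(p-1)(2\eta)^{p-2}S^2=1/4$. For $M>0$ put
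$$\mathcal K_M=\{v\in L^p(\Omega):\|(|v|-M)_+\|_p\le\eta\},\qquad\lambda=\lambda(M)=(p-1)(2M)^{p-2}+1 .$$
The set $\mathcal K_M$ is bounded, closed and convex in $L^p(\Omega)$. Every compact subset of $L^p(\Omega)$ lies in some $\mathcal K_M$, and so does every set dominated by one $L^p$ function.

Since $|v|\le2\max\{M,(|v|-M)_+\}$, H\"older's inequality gives
\begin{equation}\label{form}
(p-1)\int_\Omega|v|^{p-2}\phi^2\le\frac14\|\nabla\phi\|_2^2+\lambda\|\phi\|_2^2,
\qquad v\in\mathcal K_M,\ \phi\in H^1(\Omega).
\end{equation}
As $0\le f_k'(s)\le(p-1)|s|^{p-2}$, Taylor's formula and \eqref{form} yield
\begin{equation}\label{conv}
J_k(w)-J_k(v)-\langle J_k'(v),w-v\rangle\ge\frac14\|w-v\|_V^2-\lambda\|w-v\|_2^2
\end{equation}
for all $v,w\in V\cap\mathcal K_M$ and $0<k\le\infty$.

\begin{lem}\label{chain}
Let $u\in Y_T$ take its values in $\mathcal K_M$ and satisfy \eqref{weak} with $g=f_k(u)$, $0<k\le\infty$, and some $\zeta\in L^{m'}((0,T)\times\Gamma_1)$. Then $u\in C([0,T];V)$ and
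$$J_k(u(t))+\int_s^t\Big(\|u_t\|_2^2+\int_{\Gamma_1}\zeta u_t\Big)=J_k(u(s)),\qquad0\le s\le t\le T.$$
In particular, weak solutions are continuous in $V$ and satisfy \eqref{EI}.
\end{lem}

\begin{proof}
Put $e(t)=J_k(u(t))$. This function is bounded, and it is lower semicontinuous by \eqref{conv} and the weak continuity of $u$. For a.e.\ $s$ and all $t$, \eqref{conv} and \eqref{weak} give
\begin{equation}\label{es}
e(t)\ge e(s)-\Lambda(s,t)-\lambda\|u(t)-u(s)\|_2^2,
\end{equation}
where
$$\Lambda(s,t)=\int_s^t\Big[(u_t(s),u_t(r))+\int_{\Gamma_1}\zeta(s)u_t(r)\Big]dr .$$
Take $t=s\pm h$, divide by $h$, integrate against a nonnegative test function of $s$, and let $h\to0$. The two signs give opposite inequalities, so $e'=-\|u_t\|_2^2-\int_{\Gamma_1}\zeta u_t$ in the sense of distributions. Hence $e$ agrees a.e.\ with an absolutely continuous function $\tilde e$. By lower semicontinuity, $e\le\tilde e$ everywhere.

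Now fix $t$ and let $I=[0,T]\cap[t-h,t+h]$. By H\"older's inequality,
$$\frac1{|I|}\int_I|\Lambda(s,t)|\,ds\le\|u_t\|^2_{L^2(I\times\Omega)}+\|\zeta\|_{L^{m'}(I\times\Gamma_1)}\|u_t\|_{L^m(I\times\Gamma_1)},$$
which tends to zero with $h$. Averaging \eqref{es} over $s\in I$ we get $e(t)\ge\tilde e(t)$. So $e=\tilde e$, which is the energy identity. Finally, \eqref{conv} with $v=u(t)$, $w=u(s)$ and $s\to t$ gives the continuity in $V$.
\end{proof}

\subsection{The running maximum}
The next lemma is an energy inequality for $w^\sharp$. We state it in discrete form because we do not know in advance that $w^\sharp(T)\in L^p(\Omega)$.

\begin{lem}\label{max}
Let $w\in Y_T\cap C([0,T];L^p(\Omega))$ satisfy \eqref{weak}, where $\zeta\in L^{m'}((0,T)\times\Gamma_1)$ and $\zeta w_t\ge0$ a.e. Suppose that $|g|\le\gamma(x,|w|)$, where either
\begin{itemize}
\item[(i)] $\gamma(x,r)=r^{p-1}$, or
\item[(ii)] $\gamma(x,r)=(p-1)b(x)^{p-2}r$, with $0\le b\in L^p(\Omega)$.
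\end{itemize}
Put $E(v)=\frac12\|\nabla v\|_2^2-\int_\Omega\int_0^{|v|}\gamma(x,r)\,dr$. Then for each integer $N\ge1$ there are functions $|w(0)|=W_0\le W_1\le\dots\le W_N$ in $V$, depending on $N$, such that
\begin{equation}\label{disc}
E(W_j)+\frac1T\|W_j-W_0\|_2^2\le E(W_0)+\eps_N,\qquad j=1,\dots,N.
\end{equation}
As $N\to\infty$ we have $\eps_N\to0$, $\max_j\|W_j-W_{j-1}\|_p\to0$, and $W_N\to w^\sharp(T)$ a.e.\ in $\Omega$.
\end{lem}

\begin{proof}
Choose $M$ so that $\mathcal K_M$ contains $w([0,T])$ and, in case (ii), also $b$. Extend $w$ by $w(0)$ for $t<0$. Let $h=T/N$, $\delta_hw(t)=(w(t)-w(t-h))/h$, and
$$r_h=\|w_t-\delta_hw\|_2\|\delta_hw\|_2+\|\zeta\|_{m',\Gamma_1}\|w_t-\delta_hw\|_{m,\Gamma_1}+\lambda h\|\delta_hw\|_2^2 .$$
Then $\eps_N:=\int_0^Tr_h\to0$. By averaging, we can choose $s\in(0,h)$ so that the times $t_j=s+(j-1)h$ satisfy $h\sum_{j=1}^Nr_h(t_j)\le\eps_N$, and so that \eqref{weak} and the pointwise assumptions hold at $t_1,\dots,t_N$.

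Put $w_j=w(t_j)$, so that $w_0=w(0)$, and define
$$W_j=\max\{W_{j-1},|w_j|\},\qquad\phi_j=W_j-W_{j-1},$$
$$\psi_j=(w_j-W_{j-1})_+-(-w_j-W_{j-1})_+=\sgn(w_j)\phi_j .$$
Since $W_{j-1}\ge|w_{j-1}|$, the function $\psi_j$ lies between $0$ and $w_j-w_{j-1}=h\delta_hw(t_j)$, both in $\Omega$ and on $\Gamma_1$. In particular $\psi_j\in X$, and $\max_j\|\phi_j\|_p\to0$. The convergence of $W_N$ follows from the continuity of $w(\cdot,x)$.

We test \eqref{weak} at time $t_j$ with $\psi_j$. On $\{\phi_j>0\}$ we have $W_j=|w_j|$. Hence, a.e.,
$$\nabla w_j\cdot\nabla\psi_j=\nabla W_j\cdot\nabla\phi_j,\qquad g(t_j)\psi_j\le\gamma(x,W_j)\phi_j .$$
Write $\psi_j=h\vartheta_j\delta_hw(t_j)$ with $0\le\vartheta_j\le1$, and recall that $\zeta w_t\ge0$. At time $t_j$ we find
\begin{align*}
(w_t,\psi_j)&\ge h^{-1}\|\phi_j\|_2^2-h\|w_t-\delta_hw\|_2\|\delta_hw\|_2,\\
\int_{\Gamma_1}\zeta\psi_j&\ge-h\|\zeta\|_{m',\Gamma_1}\|w_t-\delta_hw\|_{m,\Gamma_1}.
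\end{align*}
On the other hand, Taylor's formula gives
$$E(W_j)-E(W_{j-1})\le(\nabla W_j,\nabla\phi_j)-\int_\Omega\gamma(x,W_j)\phi_j-\frac12\|\nabla\phi_j\|_2^2+\frac{p-1}2\int_\Omega b_j^{p-2}\phi_j^2,$$
where $b_j=|w_j|$ in case (i) and $b_j=b$ in case (ii). By \eqref{form}, the sum of the last two terms is at most $\lambda\|\phi_j\|_2^2\le\lambda h^2\|\delta_hw(t_j)\|_2^2$. Altogether,
$$E(W_j)-E(W_{j-1})+h^{-1}\|\phi_j\|_2^2\le h\,r_h(t_j).$$
Summing, and using $\|W_j-W_0\|_2^2\le N\sum_{i\le j}\|\phi_i\|_2^2$, we get \eqref{disc}.
\end{proof}

\subsection{The elliptic inequality}
Let $\rho(x)$ be the distance from $x\in\Omega$ to $\partial\Omega$. For a.e.\ $x$ we have $\nabla\rho(x)=-\nu(y)$, where $y$ is the boundary point nearest to $x$. We shall use four times the following fact. For a vector field $Z\in W^{1,1}_{\rm loc}(\Omega;\R^n)$,
\begin{equation}\label{div}
\dv Z\in L^1(\Omega),\quad|Z|/\rho\in L^1(\Omega)\quad\Longrightarrow\quad\int_\Omega\dv Z=0 .
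\end{equation}
Indeed, testing with $\min\{1,(\rho/\eps-1)_+\}$ produces an error bounded by $2\int_{\{\rho<2\eps\}}|Z|/\rho$.

\begin{proof}[\bf Proof of Theorem~\ref{Thkey}]
Here $2<p<\infty$ is arbitrary. Put $g=-\Delta u-f(u)$.

We first check that $u\in H^2_{\rm loc}(\Omega)$ also when $p\le2^*$. Let $v=(u(\cdot+he_i)-u)/h$ and $\kappa\in C_c^\infty(\Omega)$, with $h$ small. Test the equation for $v$ with $\kappa^2v$. The difference quotient of $f(u)$ is bounded in absolute value by $(p-1)(|u|^{p-2}+|u(\cdot+he_i)|^{p-2})|v|$. Applying \eqref{form} to $\kappa v$ and to a translate of it, we get
$$\|\nabla(\kappa v)\|_2^2\le\|v\nabla\kappa\|_2^2+\frac12\|\nabla(\kappa v)\|_2^2+2\lambda\|\kappa v\|_2^2+\|g\|_2\|\nabla(\kappa^2v)\|_2 .$$
Hence $\kappa v$ is bounded in $H^1$ as $h\to0$, which proves the claim. In all cases it follows that $f(u)\in L^2_{\rm loc}(\Omega)$, so $|u|^p\in W^{1,1}_{\rm loc}(\Omega)$.

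Let $\omega\in(0,1/2]$, to be fixed at the end. Since $\nu$ is continuous, there is a smooth vector field $\xi$ on $\R^n$ with $|\xi+\nu|\le\omega/2$ on $\partial\Omega$. Choose $\delta_\omega>0$ so small that
\begin{equation}\label{xi}
|\xi-\nabla\rho|\le\omega\ \text{ a.e.\ in }\{\rho<4\delta_\omega/\omega\},\qquad
\delta_\omega|D\xi|\le\omega\ \text{ in }\Omega .
\end{equation}
Set
$$q=\frac p2-1,\qquad P=\|u\|_p^p,\qquad G=\|g\|_2P^{1/p},\qquad\delta=\omega^{-1}P^{-q/p},$$
and suppose that $P$ is so large that $\delta\le\delta_\omega$. Below, $C$ denotes constants which depend on $p$ and $\Omega$, \emph{but not on $\omega$ or $\xi$}. Since $J(u)\le0$, we have
\begin{equation}\label{basic}
\|\nabla u\|_2^2\le\tfrac2pP,\quad\|u\|_2\le CP^{1/p},\quad
\delta^{-1}P^{\frac12+\frac1p}=\omega P,\quad\delta P^{\frac12}=\omega^{-1}P^{\frac1p}.
\end{equation}
Finally let
$$e=\tfrac12|\nabla u|^2-\tfrac1p|u|^p,\qquad\psi=\min\{1,(\rho/\delta-1)_+\},\qquad
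I=\int_\Omega(1-\psi)(\nabla\rho\cdot\nabla u)^2 .$$
So $I$ measures the normal derivative of $u$ in a boundary layer. Steps 1 and 2 bound $I$ from above, and Steps 3 and 4 bound it from below.

\emph{Step 1.} Apply \eqref{div} to $Z=\psi u\nabla u$. By \eqref{basic},
$$\int_\Omega\psi(|u|^p-|\nabla u|^2)=\int_\Omega u\nabla\psi\cdot\nabla u-\int_\Omega\psi gu\le C\omega P+CG .$$
Since $-e\le\frac1p(|u|^p-|\nabla u|^2)$ and $\int_\Omega e\le0$, it follows that
\begin{equation}\label{s1}
\int_\Omega(1-\psi)e\le C\omega P+CG .
\end{equation}

\emph{Step 2.} Let $\beta$ be the Lipschitz function on $[0,\infty)$ with $\beta(0)=0$ and
$$\beta'(s)=\begin{cases}1,&0<s<\delta,\\2-s/\delta,&\delta<s<2\delta,\\-\omega,&2\delta<s<2\delta+3\delta/(2\omega),\\0,&\text{otherwise}.\end{cases}$$
Then $0\le\beta(s)\le\min\{s,2\delta\}$, $\beta(s)=0$ for $s\ge4\delta/\omega$, and $|\beta'(\rho)-(1-\psi)|\le\omega$. By \eqref{xi}, the Lipschitz field $Y=\beta(\rho)\xi$ satisfies
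$$|Y|\le2\min\{\rho,2\delta\},\qquad|DY-(1-\psi)\nabla\rho\otimes\nabla\rho|\le C\omega\quad\text{a.e.}$$
In particular $|\dv Y-(1-\psi)|\le C\omega$. For $Z=eY-(Y\cdot\nabla u)\nabla u$ one computes
$$\dv Z=e\dv Y-\sum_{i,j}\partial_iY_j\,\partial_iu\,\partial_ju+g\,Y\cdot\nabla u .$$
Therefore \eqref{div}, \eqref{basic} and \eqref{s1} give
\begin{equation}\label{s2}
I\le\int_\Omega(1-\psi)e+C\omega P+4\delta\|g\|_2\|\nabla u\|_2\le C\omega P+C\omega^{-1}G .
\end{equation}

\emph{Step 3.} Put $\alpha=\frac12-\frac1p$, $A=\alpha^{-q}$ and $\Sigma=\{\rho|u|^q<A\}$. We claim that
\begin{equation}\label{s3}
\int_\Sigma|u|^p\le C(PI)^{1/2}+C\omega P .
\end{equation}
The function $\Psi=\min\{\rho|u|^p,A|u|^{1+p/2}\}$ belongs to $W^{1,1}_{\rm loc}(\Omega)$ and equals $\rho|u|^p$ on $\Sigma$. Since $p-1-q=p/2$, we have
$$\nabla\Psi=1_\Sigma|u|^p\nabla\rho+\Theta\nabla u,\qquad|\Theta|\le pA|u|^{p/2}.$$
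Apply \eqref{div} to $Z=(1-\psi)\Psi\xi$. We have $\xi\cdot\nabla\rho\ge1/2$ where $\psi<1$, and $|\dv((1-\psi)\xi)|\le C/\delta$. Hence
$$\frac12\int_\Sigma(1-\psi)|u|^p\le pA\int_\Omega(1-\psi)|u|^{p/2}|\xi\cdot\nabla u|+\frac C\delta\int_\Omega|u|^{1+p/2}.$$
By \eqref{xi} and \eqref{basic}, the right--hand side is at most $C(PI)^{1/2}+C\omega P$. On $\Sigma\cap\{\psi>0\}$ we have $\rho>\delta$, so $|u|^p\le(A/\delta)^{p/q}\le C\omega P$ there. This proves \eqref{s3}.

\emph{Step 4.} Let $b=\rho^{-1/q}$ and $\phi=(u-b)_+-(-u-b)_+$. Then $\phi\in H^1_{\rm loc}(\Omega)$, and $\phi$ is supported where $\rho|u|^q\ge1$, so $|\phi|\le\rho|u|^{p/2}$. Moreover $\nabla b=-q^{-1}b^{p/2}\nabla\rho$. We can therefore apply \eqref{div} to $Z=\phi\nabla u$, and obtain
$$\int_\Omega f(u)\phi\le\|\nabla u\|_2^2+\frac1q\int_{\{|u|>b\}}b^{p/2}|\nabla\rho\cdot\nabla u|+\|g\|_2\|u\|_2 .$$
In the middle integral we use $b^{p/2}\le|u|^{p/2}$ where $\rho<\delta$. Where $\rho\ge\delta$ we use $b^{p/2}\le\delta^{-p/(2q)}\le\omega P^{1/2}$. Since $2/p=1-2\alpha$, we get
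$$\int_\Omega f(u)\phi\le(1-2\alpha)P+C(PI)^{1/2}+C\omega P+CG .$$
Now $f(u)\phi\ge0$ everywhere. Outside $\Sigma$ we have $b\le\alpha|u|$, and hence $f(u)\phi\ge(1-\alpha)|u|^p$. Together with \eqref{s3}, this yields
$$\alpha P\le C(PI)^{1/2}+C\omega P+CG .$$

By Young's inequality and \eqref{s2} we conclude that $P\le C_1\omega P+C_1\omega^{-1}G$, with $C_1\ge1$ independent of $\omega$. We fix $\omega=1/(2C_1)$. Then $P\le4C_1^2\|g\|_2P^{1/p}$, which is \eqref{key}. The requirement $\delta\le\delta_\omega$ determines $R$.
\end{proof}

\section{Proofs of Theorems~\ref{Thloc} and \ref{Thalt}}\label{sec3}

We call a bounded set $\mathcal N\subset V$ \emph{admissible} if there are $M,\tau,\theta>0$ with the following property. Whenever $v=v_0$ or $v=|v_0|$ with $v_0\in\mathcal N$, we have $\|(|v|-M)_+\|_p\le\eta/2$ and, for all $w\in V$ and $0<k\le\infty$,
\begin{equation}\label{trap}
\left.\begin{gathered}J_k(w)+\tau^{-1}\|w-v\|_2^2\le J_k(v)+\theta\\ \|w-v\|_p\le\eta/2\end{gathered}\right\}
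\quad\Longrightarrow\quad\|w-v\|_p\le\eta/4 .
\end{equation}
One may increase $M$ and decrease $\tau$ and $\theta$. Thus finite unions of admissible sets are admissible, and we may assume that $\tau\le1/(4\lambda(M))$.

\begin{lem}\label{adm}
Every point of $V$ has an admissible open neighbourhood. If $p<2^*$, every bounded subset of $V$ is admissible.
\end{lem}

\begin{proof}
Since $v\mapsto|v|$ is continuous in $V$, for the first claim it suffices to consider $v$ near a given $\bar v\in V$. Choose $M$ with $\|(|\bar v|-M)_+\|_p\le\eta/4$, and let $\eps>0$. Approximate the functional $(\nabla\bar v,\nabla\,\cdot)$ in $V'$, and the function $|\bar v|^{p-1}$ in $L^{p'}(\Omega)$, by elements of $L^2(\Omega)$. This gives $C_\eps>0$ and a neighbourhood of $\bar v$ in which $\|(|v|-M)_+\|_p\le\eta/2$ and
$$|\langle J_k'(v),z\rangle|\le|(\nabla v,\nabla z)|+\int_\Omega|v|^{p-1}|z|\le\eps\|z\|_V+C_\eps\|z\|_2\qquad\text{for all }z\in V .$$
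Under the hypotheses of \eqref{trap}, $v$ and $w$ lie in $\mathcal K_M$. By \eqref{conv}, $z=w-v$ satisfies
$$\tfrac14\|z\|_V^2+(\tau^{-1}-\lambda)\|z\|_2^2\le\theta+\eps\|z\|_V+C_\eps\|z\|_2 .$$
For $\tau\le1/(2\lambda)$ this implies $\frac18\|z\|_V^2\le\theta+2\eps^2+\tau C_\eps^2/2$. Choosing first $\theta$ and $\eps$, and then $\tau$, small enough, we get \eqref{trap}.

If $p<2^*$ and $\mathcal N$ is bounded, then $M$ exists by the compactness of the Sobolev embedding. Take $\theta=1$ and $\tau\le1$. The hypotheses of \eqref{trap} give $\|w-v\|_V\le C$ and $\|w-v\|_2^2\le C\tau$. By interpolation, \eqref{trap} holds for small $\tau$.
\end{proof}

The next lemma gives both existence and continuous dependence.

\begin{lem}\label{stab}
Let $k_j\in(0,\infty]$ with $k_j\to\infty$. Let $u^j$ be weak solutions of $(P_{k_j})$ in $[0,T]$, with values in a fixed $\mathcal K_M$, such that $u^j(0)\to u_0$ in $V$. Then a subsequence converges in $C([0,T];V)$ to a weak solution of \eqref{Pmod}.
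\end{lem}

\begin{proof}
Let $D^j$ be the function $D$ associated with $u^j$. By Lemma~\ref{chain},
\begin{equation}\label{ej}
J_{k_j}(u^j(t))+\int_0^tD^j=J_{k_j}(u^j(0))\longrightarrow J(u_0).
\end{equation}
As $\mathcal K_M$ is bounded in $L^p(\Omega)$, \eqref{ej} and \eqref{Q} bound $u^j$ in $L^\infty(0,T;V)$. They also bound $u_t^j$ in $L^2((0,T)\times\Omega)$ and in $L^m((0,T)\times\Gamma_1)$.

Along a subsequence, $u^j\to u\in Y_T$ in $C([0,T];L^2(\Omega))$ and a.e., and the time derivatives converge weakly in the two spaces above. We may also assume that $Q(u^j_t)\rightharpoonup\zeta$ in $L^{m'}((0,T)\times\Gamma_1)$ and $f_{k_j}(u^j)\rightharpoonup f(u)$ in $L^{p'}((0,T)\times\Omega)$. Thus $u$ takes values in $\mathcal K_M$ and satisfies \eqref{weak} with $g=f(u)$. By Lemma~\ref{chain}, $u\in C([0,T];V)$ and
\begin{equation}\label{elim}
J(u(t))+\int_0^t\Big(\|u_t\|_2^2+\int_{\Gamma_1}\zeta u_t\Big)=J(u_0).
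\end{equation}

From $(Q(u^j_t)-Q(u_t))(u^j_t-u_t)\ge0$ we get, for every $t$,
$$\liminf_j\int_0^t\int_{\Gamma_1}Q(u^j_t)u^j_t\ge\int_0^t\int_{\Gamma_1}\zeta u_t .$$
Let $t_j\to t$. Since $D^j\ge0$, the last inequality, \eqref{ej} and \eqref{elim} give
$$\limsup_jJ_{k_j}(u^j(t_j))\le J(u(t)).$$
Moreover $u^j(t_j)\rightharpoonup u(t)$ in $V$, $J_{k_j}(u(t))\to J(u(t))$, and $J_{k_j}'(u(t))\to J'(u(t))$ in $V'$. By \eqref{conv}, $u^j(t_j)\to u(t)$ in $V$. Hence $u^j\to u$ in $C([0,T];V)$.

Comparing \eqref{ej} with \eqref{elim} at $t=T$, we now find
$$\limsup_j\int_0^T\int_{\Gamma_1}Q(u^j_t)u^j_t\le\int_0^T\int_{\Gamma_1}\zeta u_t .$$
Minty's monotonicity argument then gives $\zeta=Q(u_t)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thloc}]
By Lemma~\ref{adm} it suffices to treat an admissible set $\mathcal N$. We take $T^*=\tau$. Let $u_0\in\mathcal N$.

\emph{Existence.} Let $u^k$ be the solution of $(P_k)$, $k<\infty$. For $t\le\tau$, Lemma~\ref{chain} gives
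$$J_k(u^k(t))+\tau^{-1}\|u^k(t)-u_0\|_2^2\le J_k(u^k(t))+\int_0^t\|u_t^k\|_2^2\le J_k(u_0).$$
By \eqref{trap} and continuity, $\|u^k(t)-u_0\|_p\le\eta/4$ on $[0,\tau]$. Hence $u^k(t)\in\mathcal K_M$, and Lemma~\ref{stab} provides a weak solution. Lemma~\ref{chain} gives its continuity in $V$ and \eqref{EI}.

\emph{A bound for the running maximum.} Let $u$ be any weak solution in $[0,T]$, $T\le\tau$, with datum in $\mathcal N$. We claim that
\begin{equation}\label{sharp}
u^\sharp(T)\in\mathcal K_M .
\end{equation}
Apply Lemma~\ref{max}(i) to $u$; here $E=J$. For large $N$ we have $\eps_N\le\theta$ and $\|W_j-W_{j-1}\|_p\le\eta/4$ for all $j$. By \eqref{disc}, \eqref{trap} and induction on $j$, we get $\|W_j-W_0\|_p\le\eta/4$ for all $j$. So $W_N\in\mathcal K_M$, and \eqref{sharp} follows from Fatou's lemma.

\emph{Uniqueness and \eqref{Lip}.} Let $u,v$ be weak solutions in $[0,T]$, $T\le\tau$, with data in $\mathcal N$. The difference $w=u-v$ satisfies the assumptions of Lemma~\ref{max}(ii), with
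$$\zeta=Q(u_t)-Q(v_t),\qquad g=f(u)-f(v),\qquad b=\max\{u^\sharp(T),v^\sharp(T)\}.$$
By \eqref{sharp} and \eqref{form},
$$E(W_N)\ge\tfrac14\|W_N\|_V^2-2\lambda\|W_N\|_2^2\ge\tfrac14\|W_N\|_V^2-4\lambda\|W_N-W_0\|_2^2-4\lambda\|W_0\|_2^2 .$$
Since $T\le1/(4\lambda)$, \eqref{disc} yields $\frac14\|W_N\|_V^2\le4\lambda\|w(0)\|_V^2+\eps_N$. Letting $N\to\infty$ we obtain
$$\|w^\sharp(T)\|_V\le4\sqrt\lambda\,\|w(0)\|_V .$$
This proves \eqref{Lip} and uniqueness.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thalt}]
Local existence and local uniqueness give a unique maximal solution $u$, continuous in $V$.

Suppose that $\Tm<\infty$ and that the increasing function $\|u^\sharp(t)\|_p$ is bounded. By monotone convergence, $u$ is dominated by one $L^p$ function, so it takes values in some $\mathcal K_M$. By \eqref{EI}, $u\in Y_{\Tm}$. By Lemma~\ref{chain}, $u\in C([0,\Tm];V)$. Theorem~\ref{Thloc} then extends $u$ beyond $\Tm$, a contradiction.

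Next let $p<2^*$, and suppose that $\|u(t_j)\|_p$ is bounded along some sequence $t_j\to\Tm<\infty$. By \eqref{EI}, $u(t_j)$ is bounded in $V$. The solutions starting from $u(t_j)$ then exist for a common time, again a contradiction. This proves \eqref{bu}.

Finally let $T<\Tm$. By Lemma~\ref{adm}, the compact set $u([0,T])$ lies in an open admissible set, with parameters $M,\tau$. For large $j$, the solution $u^j$ with datum $u_{0j}$ exists in $[0,\tau]$, and by \eqref{sharp} it takes values in $\mathcal K_M$ there. By Lemma~\ref{stab} and uniqueness, $u^j\to u$ in $C([0,\tau];V)$. Finitely many such steps cover $[0,T]$.
\end{proof}

\section{Proofs of Theorems~\ref{Thglo} and \ref{Thblow}}\label{sec4}

Let $B=\sup_{v\in V\setminus\{0\}}\|v\|_p/\|\nabla v\|_2$. By the Poincar\'e and Sobolev inequalities, $B$ is finite if and only if $\sigma(\Gamma_0)>0$. Put $\ell=B^{-2/(p-2)}$, with $\ell=0$ if $B=\infty$. Maximizing $J(sv)$ in $s$ gives $d=(\frac12-\frac1p)\ell^p$. The following lemma is standard; compare \cite[Lemmas~2 and~4]{FV}.

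\begin{lem}\label{well}
We have $W_s=\{J<d,\ \|v\|_p<\ell\}$ and $W_u=\{J<d,\ \|v\|_p>\ell\}$. Both sets are invariant under the flow of \eqref{Pmod}.
\end{lem}

\begin{proof}
For $v\in V$,
\begin{equation}\label{pass}
J(v)\ge\tfrac12\ell^{p-2}\|v\|_p^2-\tfrac1p\|v\|_p^p ,
\end{equation}
and the right--hand side equals $d$ when $\|v\|_p=\ell$. So $J(v)<d$ implies $\|v\|_p\ne\ell$. If $\|v\|_p<\ell$, then $\|v\|_p^p\le\ell^{p-2}\|v\|_p^2\le\|\nabla v\|_2^2$, that is, $K(v)\ge0$. If $\|v\|_p>\ell$ and $J(v)<d$, then $K(v)=2J(v)-(1-\frac2p)\|v\|_p^p<0$. Invariance follows because $J(u(t))$ is nonincreasing and $\|u(t)\|_p$ is continuous.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thglo}]
Let $T<\Tm$ and apply Lemma~\ref{max}(i) to $u$. Fix $d'\in(J(u_0),d)$. For large $N$, \eqref{disc} gives $J(W_j)\le d'$ for all $j$. By \eqref{pass}, the numbers $\|W_j\|_p$ then avoid a fixed neighbourhood of $\ell$. We have $\|W_0\|_p<\ell$, and the increments $\|W_j-W_{j-1}\|_p$ tend to zero uniformly in $j$. So $\|W_N\|_p<\ell$ for large $N$. By Fatou's lemma, $\|u^\sharp(T)\|_p\le\ell$ for every $T<\Tm$. Theorem~\ref{Thalt} gives $\Tm=\infty$, and Lemma~\ref{well} gives the invariance.
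\end{proof}

We turn to blow--up. The first consequence of Theorem~\ref{Thkey} involves no boundary condition.

\begin{lem}\label{span}
Let $2<p<\infty$ and $H_0\ge E_0:=R^p/p$. Let $u\in H^1(0,T;L^2(\Omega))$. Suppose that, for a.e.\ $t$, the function $u(t)$ belongs to $H^1(\Omega)\cap L^p(\Omega)$, and also to $H^2_{\rm loc}(\Omega)$ if $p>2^*$. Suppose further that, for a.e.\ $t$,
$$u_t-\Delta u=|u|^{p-2}u\ \text{ in }\Omega,\qquad J(u(t))+\int_0^t\|u_t\|_2^2\le-H_0 .$$
Then $T\le C_0H_0^{-(p-2)/p}$, where $C_0$ depends only on $p$ and $\Omega$.
\end{lem}

\begin{proof}
Put $H(t)=H_0+\int_0^t\|u_t\|_2^2$. For a.e.\ $t$ we have $R^p\le pH(t)\le-pJ(u(t))\le\|u(t)\|_p^p$. So Theorem~\ref{Thkey} applies and gives
$$H'=\|u_t\|_2^2\ge C_*^{-2}\|u\|_p^{2(p-1)}\ge C_*^{-2}(pH)^{2-2/p}.$$
Since $2-2/p>1$, integration gives the result.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thblow}]
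Lemma~\ref{span} and \eqref{EI} give \eqref{life}. In view of Lemma~\ref{well} and Theorem~\ref{Thalt}, it remains to exclude $\Tm=\infty$ for $u_0\in W_u$.

Suppose that $\Tm=\infty$. Applying Lemma~\ref{span} from any initial time, we see that $J(u(t))>-E_0$ for all $t$. Hence, by \eqref{EI},
\begin{equation}\label{Dint}
\int_0^\infty D<\infty .
\end{equation}
Put $P(t)=\|u(t)\|_p^p$. There are $c_0,P_0>0$ such that
\begin{equation}\label{gap}
P(t)\ge P_0,\qquad-K(u(t))\ge c_0P(t)\qquad\text{for all }t\ge0 .
\end{equation}
Indeed, $-K(u(t))\ge(1-\frac2p)P(t)-2J(u_0)$. If $J(u_0)<0$, take $c_0=1-2/p$ and $P_0=-pJ(u_0)$. If $0\le J(u_0)<d$, Lemma~\ref{well} allows us to take $P_0=\ell^p$ and $c_0=(1-2/p)(1-J(u_0)/d)$.

Fix $t_0$ with $\int_{t_0}^\infty D\le c_0P_0/4$. For large $m$ the function $u(t)$ need not belong to $X$, so we modify it before using it as a test function. Write $u(t_0)=v+z$, where $v$ is a bounded truncation of $u(t_0)$. We can make $\|z\|_V\le1$ as small as we wish. Since $\|\nabla u\|_2^2\le P$ and $P\ge P_0$, we can therefore arrange that
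$$|\langle J'(u(t)),z\rangle|\le P^{1/2}\|\nabla z\|_2+P^{1/p'}\|z\|_p\le\frac{c_0}4P\qquad\text{for all }t .$$
The function $\phi=u(t)-z=(u(t)-u(t_0))+v$ belongs to $X$, and $\|\phi\|_2\le CP(t)$ with $C$ independent of $t$. Testing the equation with $\phi$ we get, for a.e.\ $t>t_0$,
\begin{equation}\label{test}
c_0P\le-K(u)=-\langle J'(u),z\rangle+(u_t,\phi)+\int_{\Gamma_1}Q(u_t)\phi .
\end{equation}

Since $Q$ is increasing and $Q(0)=0$, we have $Q(a)b\le Q(a)a+Q(b)b$ for all real $a,b$. Consequently
$$\int_{\Gamma_1}Q(u_t(t))(u(t)-u(t_0))=\int_{t_0}^t\int_{\Gamma_1}Q(u_t(t))u_t(s)\,ds\le tD(t)+\frac{c_0P_0}4 .$$
Moreover, for every $\eps>0$,
$$\int_{\Gamma_1}|Q(u_t(t))|\le\mu(\eps)+\eps^{-1}D(t),\qquad\mu(\eps):=\int_{\Gamma_1}\big(Q(\eps)-Q(-\eps)\big).$$
Inserting these bounds in \eqref{test} and dividing by $P\ge P_0$, we obtain
$$\frac{c_0}2\le CD(t)^{1/2}+P_0^{-1}\Big[tD(t)+\|v\|_\infty\big(\mu(\eps)+\eps^{-1}D(t)\big)\Big]$$
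for a.e.\ $t>t_0$. By \eqref{Dint} there are times $t_j\to\infty$, outside the exceptional null set, with $t_jD(t_j)\to0$. Hence $c_0P_0/2\le\|v\|_\infty\mu(\eps)$ for all $\eps>0$. Since $\mu(\eps)\to0$ as $\eps\to0$, this is a contradiction.
\end{proof}

\begin{rem}
Blow--up also occurs when $J(u_0)=d$ and $K(u_0)<0$. In this case $u$ is not constant on any interval $[0,t]$. Otherwise $J'(u_0)$ would vanish on $X$, which is dense in $V$, and $K(u_0)$ would be zero. So the energy drops at once, and $u(t)\in W_u$ for small $t>0$.
\end{rem}

\section{More general results}\label{sec5}

\subsection{General dissipation}
We return to problem \eqref{P}, under the following assumption.
\begin{itemize}
\item[(Q)] $Q$ is a Carath\'eodory function on $\Gamma_1\times\R$. For a.e.\ $x$, the function $Q(x,\cdot)$ is increasing, vanishes at $0$, and satisfies \eqref{Q} with constants independent of $x$.
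\end{itemize}
This is the time--independent case of assumptions (Q1)--(Q2) in \cite{FV}. It includes $Q=s+|s|^{m-2}s$ with $m>2$, the refrigeration law of \cite[Appendix~A]{FV}.

\begin{thm}\label{Thgen}
Assume \eqref{range} and {\rm(Q)}. Then Theorems~\ref{Thloc}--\ref{Thblow} hold for problem \eqref{P}, with $\|u_t\|^m_{m,\Gamma_1}$ replaced by $\int_{\Gamma_1}Q(\cdot,u_t)u_t$ in \eqref{EI}.
\end{thm}

\begin{proof}
The result quoted after Definition~\ref{def} holds under (Q), by \cite[Theorem~6]{FV}. The remaining arguments used only the properties listed in (Q). In the proof of Theorem~\ref{Thblow}, $\mu(\eps)\to0$ by dominated convergence.
\end{proof}

\begin{rem}
Lemma~\ref{span} applies to any boundary law for which the energy inequality holds. So the bound \eqref{life} also holds for such solutions when $Q=Q(t,x,s)$ merely satisfies $Q(t,x,s)s\ge0$, however fast $Q$ grows in $t$ or $s$. We do not treat time--dependent $Q$ at energies above $-E_0$, nor the $x$--dependent sources considered in \cite{FV}.
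\end{rem}

\subsection{Bounded data and arbitrary $p$}
For bounded functions, Definition~\ref{def} makes sense for all $p>2$.

\begin{thm}\label{Thbdd}
Let $2<p<\infty$ and $m>1$, assume {\rm(Q)}, and let $0\ne u_0\in V\cap L^\infty(\Omega)$. Then \eqref{P} has a unique maximal weak solution among those which are bounded on compact time intervals. Its life span $T_b$ satisfies
\begin{equation}\label{lower}
T_b\ge2^{1-p}\|u_0\|_\infty^{2-p}.
\end{equation}
If $J(u_0)<0$, then $T_b<\infty$ and $\|u(t)\|_\infty\to\infty$ as $t\to T_b^-$. Moreover \eqref{life} holds for $T_b$.
\end{thm}

\begin{proof}
We first prove a maximum principle. Let $w\in Y_T$ satisfy \eqref{weak} with $\zeta=Q(\cdot,w_t)$, $|g|\le L$ and $w(0)=u_0$. We claim that
\begin{equation}\label{maxp}
|w|\le\|u_0\|_\infty+LT .
\end{equation}
Choose $h$ and the times $t_j$ as in the proof of Lemma~\ref{max}, omitting the last term of $r_h$. This time let $W_0$ be the constant $\|u_0\|_\infty$, and put
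$$\phi_j=(|w_j|-W_{j-1}-Lh)_+,\qquad W_j=W_{j-1}+Lh+\phi_j,\qquad\psi_j=\sgn(w_j)\phi_j .$$
As before, $W_j\ge|w_j|$, the function $\psi_j\in X$ lies between $0$ and $w_j-w_{j-1}$, and $\nabla w_j\cdot\nabla\psi_j=\nabla W_j\cdot\nabla\phi_j$. In addition,
$$\delta_hw(t_j)\psi_j\ge h^{-1}\phi_j^2+L\phi_j\ge h^{-1}\phi_j^2+g(t_j)\psi_j .$$
Testing with $\psi_j$ therefore gives
$$\tfrac12\|\nabla W_j\|_2^2-\tfrac12\|\nabla W_{j-1}\|_2^2+h^{-1}\|\phi_j\|_2^2\le h\,r_h(t_j).$$
Summing, we get $\|W_N-W_0-LT\|_2^2\le T\eps_N\to0$. Since $W_N\ge\max_j|w_j|$, \eqref{maxp} follows.

Weak solutions bounded by $k$ are exactly the solutions of $(P_k)$ bounded by $k$, so they are unique. Take $k=2\|u_0\|_\infty$ and $L=k^{p-1}$. By \eqref{maxp}, the solution of $(P_k)$ is bounded by $k$ up to the time in \eqref{lower}. This proves existence and \eqref{lower}. Applied from later initial times, \eqref{lower} shows that $\|u(t)\|_\infty\to\infty$ if $T_b<\infty$.

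Bounded solutions satisfy the energy identity, by the result quoted after Definition~\ref{def}. Also $\Delta u(t)\in L^2(\Omega)$, so $u(t)\in H^2_{\rm loc}(\Omega)$, for a.e.\ $t$. Hence Lemma~\ref{span} applies. If $J(u_0)<0$, then \eqref{gap} holds, and the proof of Theorem~\ref{Thblow} applies with $v=u(t_0)$ and $z=0$.
\end{proof}

\begin{rem}\label{optimal}
Fix $0\ne\varphi\in C_c^\infty(\Omega)$. For $u_0=a\varphi$ with $a\to\infty$, the quantity $-J(u_0)$ is of order $a^p$. By \eqref{life} and \eqref{lower}, the life span is then of exact order $a^{2-p}$. So the exponent in \eqref{life} cannot be improved.

Now let $p>2^*$, and assume without loss of generality that $0\in\Omega$. Take $u_0^\eps(x)=\eps^{-\beta}\varphi(x/\eps)$ with $n/p<\beta<(n-2)/2$. As $\eps\to0$ we have $u_0^\eps\to0$ in $V$ and $J(u_0^\eps)\to-\infty$. By Theorem~\ref{Thbdd}, the life spans of the corresponding bounded solutions tend to zero, whereas the zero solution is global. Thus the stability statement of Theorem~\ref{Thalt} fails for $p>2^*$, already for bounded solutions with smooth data.
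\end{rem}

\end{document}
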